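\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Id}{\mathbb I}
\newcommand{\D}{\mathsf D}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[H\"older solutions to Euler systems with non-local interactions]{Weak solutions of Onsager regularity for Euler systems with non-local interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Euler system with attraction-repulsion, alignment and self-propulsion forces on the torus of dimension $N\ge2$. For every Lipschitz initial state without vacuum, every finite time interval and every $\beta<1/3$, we construct infinitely many weak solutions whose velocity is of class $C^\beta$ in space and time. If $N\ge3$, the pressure is an arbitrary $C^2$ function of the density. If $N=2$, the result covers the pressureless system and all pressures with non-vanishing derivative, while for the remaining pressures we reach $\beta<1/9$. The exponent $1/3$ cannot be increased. Above it, the pressureless system has at most one solution and may have none.
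\end{abstract}

\maketitle

\section{Introduction}

We study the regularity of weak solutions to the following hydrodynamic model of collective behavior:
\begin{align}
\partial_t\vr+\dv(\vr u)&=0,\label{i1}\\
\partial_t(\vr u)+\dv(\vr u\otimes u)+\nabla p(\vr)&=F[\vr,u],\label{i2}
\end{align}
where
\[
F[\vr,u]=\big(1-H(|u|^2)\big)\vr u-\vr\,\nabla K*\vr+\vr\,\psi*(\vr u)-\vr u\,\psi*\vr .
\]
The density $\vr$ and the velocity $u$ are defined on $Q=[0,T]\times\Omega$, with $\Omega=\R^N/(2\Z)^N$. The kernels $K$ and $\psi$ describe attraction-repulsion and alignment, and $H$ selects a cruise speed. The monokinetic closure of the underlying particle model gives $p\equiv0$. The choice $K=\psi=0$, $H\equiv1$ gives the barotropic Euler system.

Carrillo, Feireisl, Gwiazda and \'Swierczewska-Gwiazda \cite[Theorem 2.1]{CFGS} proved for $N=2,3$ that all data $0<\vr_0\in C^2$, $u_0\in C^3$ give rise to infinitely many weak solutions with bounded measurable velocity. Later work has treated singular kernels \cite{TMB} and measure-valued solutions \cite{CDGS,CKW}. For $F=0$, non-uniqueness under an energy inequality is known for dense sets of data \cite{CVY,BM}. None of these constructions yields a continuous velocity.

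For the incompressible Euler equations, the program started by De Lellis and Sz\'ekelyhidi \cite{DLS} reached every H\"older exponent below Onsager's value $1/3$. This is due to Isett \cite{Is} in three dimensions, see also \cite{BDSV}, and to Giri and Radu \cite{GR} in two. These proofs put all gradient errors into the pressure, which is not a free unknown in \eqref{i2}. The closest compressible results concern $N=3$ and $F=0$. Giri and Kwon \cite{GK} obtained entropy solutions with smooth density and exponent $\beta<1/7$, for initial momenta produced by the construction. Mao and Qu \cite{MQ} recently reached $\beta<1/3$ for a smooth pressure with $p'>0$. Their solutions start from a constant state at rest and return to it, and their density is H\"older continuous with any exponent below $2/3$.

In this paper we reach $\beta<1/3$ for the full system \eqref{i1}, \eqref{i2} and arbitrary Lipschitz data without vacuum. The result includes the two-dimensional case, the pressureless case and, for $N\ge3$, every $C^2$ pressure law. We also show that it is false for $\beta>1/3$.

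We use the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DS}. As in Cheskidov and Luo \cite{CL} and in \cite{GR}, different waves act at different times, and the resulting oscillatory stress is removed by the linearized equations. The potential form of this correction appears in \cite{MQ}; see \cite{GS} for a related Lagrangian approach. The propagation of many material derivatives and the inversion of the divergence by repeated integration by parts follow \cite{BMNV}.

The main additional idea is to switch the waves on and off along a travelling wave. The linearized problem can then be solved locally by a finite expansion, provided something absorbs its longitudinal component. In the plane this is done by the inertia or the pressure of a small density oscillation. For $N\ge3$ it is done by one family of Mikado flows that is never switched off, and whose two phases are renewed in turn. The use of one distinguished component of the stress is akin to \cite{CHI}.

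Section \ref{m} contains the hypotheses and the main results. In Section \ref{r} a fixed point argument reduces the existence theorem to a statement without forces. This statement is proved in Sections \ref{it} and \ref{o}. Section \ref{s} deals with the regularity of the density and with exponents above $1/3$.

\section{Preliminaries \& Main results}\label{m}

\subsection{Hypotheses}
We always assume that
\begin{equation}\label{m1}
p\in C^2(0,\infty),\qquad \nabla K,\ \psi\in L^1(\Omega),\qquad H\in C[0,\infty)\ \text{is bounded}.
\end{equation}
In particular, Newtonian interaction is allowed. Some statements require the regularity used in \cite{CFGS}:
\begin{equation}\label{m2}
K\in C^2(\Omega),\qquad\psi\in C^1(\Omega),\qquad H\in C^2[0,\infty).
\end{equation}
The initial conditions are
\begin{equation}\label{m3}
\vr(0,\cdot)=\vr_0>0,\qquad u(0,\cdot)=u_0,\qquad \vr_0,\ u_0\ \text{Lipschitz on }\Omega.
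\end{equation}
A \emph{weak solution} is a pair $(\vr,u)$, continuous on $Q$ and with $\vr>0$, that satisfies \eqref{i1}, \eqref{i2} in distributions and \eqref{m3} pointwise. We distinguish four cases:
\begin{itemize}
\item[(A)] $N\ge3$;
\item[(B)] $N=2$ and $p\equiv0$;
\item[(C)] $N=2$ and $p'$ does not vanish on the range of $\vr_0$;
\item[(D)] $N=2$ and neither (B) nor (C) holds.
\end{itemize}

\subsection{Main results}

\begin{Theorem}\label{T1}
Let $T>0$ and assume \eqref{m1}, \eqref{m3}. Let $0<\beta<1/3$ in cases {\rm(A), (B), (C)}, and $0<\beta<1/9$ in case {\rm(D)}. Then there are infinitely many weak solutions with
\[
u\in C^\beta(Q;\R^N),\qquad \vr\in C^{\beta'}(Q),\qquad\vr>0.
\]
Here $\beta'=\beta$, except in case {\rm(B)}, where $\beta'>0$ depends on $\beta$.

If $N\ge3$, \eqref{m2} holds and $\vr_0,u_0\in C^2(\Omega)$, these solutions can be chosen with $\vr\in C^2(Q)$.
\end{Theorem}

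Both existence and non-uniqueness break down above $1/3$.

\begin{Theorem}\label{T2}
Let $N\ge2$, $\beta>1/3$, and assume \eqref{m1}--\eqref{m3}.
\begin{itemize}
\item[(i)] If $p\equiv0$, there is at most one weak solution with $u\in C^\beta(Q)$. There is none if, in addition, $K=\psi=0$, $H\equiv1$, $u_0=-\sin(\pi x_1)e_1$ and $T>1/\pi$.
\item[(ii)] If $p'\ge0$, $\vr_0$ is constant and $u_0=0$, the only weak solution with $\vr,u\in C^\beta(Q)$ is $(\vr_0,0)$.
\end{itemize}
\end{Theorem}

\begin{Remark}\
\begin{itemize}
\item For $N=3$, Theorem \ref{T1} contains \cite[Theorem 2.1]{CFGS}, with $L^\infty$ replaced by $C^\beta$. For $N=2$, our density is only H\"older continuous, whereas it is $C^2$ in \cite{CFGS}.
\item As in that theorem, no energy inequality is imposed. By the weak-strong uniqueness principle \cite[Theorem 2.3]{CFGS}, it cannot be imposed for general data.
\item We do not settle the endpoint $\beta=1/3$, and we do not claim that $1/9$ is optimal in case (D).
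\end{itemize}
\end{Remark}

In the proof of Theorem \ref{T1} we may assume that $\beta\ge3/10$ in cases (A), (B), (C). We use the conventions $[\dv(a\otimes b)]_i=\partial_k(a_ib_k)$ and $[\nabla a]_{ik}=\partial_ka_i$. For a vector field $f$ of zero mean on $\Omega$, the matrix
\[
\mathcal Rf=\nabla\Delta^{-1}f+(\nabla\Delta^{-1}f)^t-(\dv\Delta^{-1}f)\Id
\]
is symmetric and $\dv\mathcal Rf=f$. The operator $\mathcal R$ is a convolution with an integrable kernel.

\section{Reduction to an abstract problem}\label{r}

Fix compact intervals $I_0,I\subset(0,\infty)$ such that the range of $\vr_0$ lies in the interior of $I_0$, and $I_0$ lies in the interior of $I$. In case (C) we require $p'\ne0$ on $I$.

A \emph{subsolution} is a continuous triple $(\bar\vr,\bar u,\bar R)$ on $Q$ such that $(\bar\vr,\bar u)$ solves \eqref{i1}, $\bar\vr$ takes values in $I_0$, and $\bar R$ is a symmetric matrix with $\bar R(0,\cdot)=0$.

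\begin{Proposition}\label{P1}
There are $\ep_0=\ep_0(N)>0$ and $C_*=C_*(N,I)$ with the following property. Let $\Lambda(t)=\exp(c_1+c_2t)$ with $c_1,c_2\ge0$. Let $\mathcal S$ be a set of subsolutions with $|\bar R|\le\ep_0\Lambda/2$ that is bounded in $C^\gamma(Q)$ for each $\gamma<1$. Let $\beta$ be as in Theorem \ref{T1}.

Then there is a map $\mathcal S\ni(\bar\vr,\bar u,\bar R)\mapsto(\vr,u)$, continuous in the uniform norms, whose range is bounded in $C^{\beta'}(Q)\times C^\beta(Q)$, with $\beta'$ as in that theorem. The pair $(\vr,u)$ solves \eqref{i1}, equals $(\bar\vr,\bar u)$ at $t=0$, and satisfies
\begin{gather}
\partial_t(\vr u)+\dv\big(\vr u\otimes u+p(\vr)\Id\big)=\partial_t(\bar\vr\bar u)+\dv\big(\bar\vr\bar u\otimes\bar u+p(\bar\vr)\Id+\bar R\big),\label{r1}\\
\vr\in I,\qquad|u-\bar u|\le C_*\Lambda^{1/2},\qquad\Big|\int_\Omega(\vr u-\bar\vr\bar u)\cdot\varphi\,dx\Big|\le\|\varphi\|_{C^1}\label{r2}
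\end{gather}
for all $t$ and all $\varphi\in C^1(\Omega;\R^N)$. In case {\rm(A)}, $\vr=\bar\vr$.
\end{Proposition}

To apply this result, we associate a subsolution with every bounded force.

\subsection{Initial data}
Put $S_0=\vr_0u_0\otimes u_0+p(\vr_0)\Id$ and $\varphi_0=\sin(\pi x_1)e_2$. For an integer $n\ge1$ let
\[
Z^0=\chi_0(t)\exp(t^2\Delta)\Big(t\vr_0u_0+\frac{t^2}2\big(F[\vr_0,u_0]-\dv S_0\big)\Big)+nt^3\varphi_0,\qquad f^0=\partial_t^2Z^0+\dv S_0 .
\]
The cut-off $\chi_0$ equals $1$ near $t=0$ and vanishes near $T$. Since $|\dv Z^0|\le Ct$, we can choose its support so small that $\vr_0-\dv Z^0$ stays in the interior of $I_0$.

Each derivative of order $j$ of $t^j\exp(t^2\Delta)\phi$ has the form $\int\mathcal K(y)\phi(x-ty)\,dy$ with a Schwartz function $\mathcal K$. Hence $Z^0\in W^{2,\infty}(Q)$ and $f^0\in L^\infty(Q)$. For $C^2$ data and under \eqref{m2}, we obtain in the same way
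\begin{equation}\label{r3}
Z^0\in C^3(Q),\qquad f^0\in C^1(Q),\qquad f^0(0,\cdot)=F[\vr_0,u_0].
\end{equation}

\subsection{Decomposition of the force}\label{dec}
Extend $f\in L^\infty(Q;\R^N)$ by zero to $t<0$. Let $f_k$, $k\ge1$, be the spatial Littlewood--Paley blocks of its mean-free part, with frequencies comparable to $2^k$. For $a>0$ set
\[
z_{k,a}(t)=\int_0^\infty s\exp(-as)f_k(t-s)\,ds,\qquad f_{k,a}(t)=\int_0^\infty a(2-as)\exp(-as)f_k(t-s)\,ds .
\]
Then $\partial_t^2z_{k,a}+f_{k,a}=f_k$, and the second kernel has integral one. Given $a_*\ge1$, put
\[
a_k=2^ka_*,\qquad a_k'=2^{5k/2}a_*,\qquad\theta_k=\min\big\{1,\ k2^k/\|\partial_tf_{k,a_k'}\|_\infty\big\},
\]
\[
Z_k=\theta_kz_{k,a'_k}+(1-\theta_k)z_{k,a_k},\qquad S_k=\mathcal R\big(\theta_kf_{k,a'_k}+(1-\theta_k)f_{k,a_k}\big).
\]
The faster rate $a_k'$ is only needed to obtain $\vr\in C^2$ in Section \ref{s}. By Bernstein's inequalities,
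\begin{equation}\label{r4}
a_*|\nabla_{t,x}Z_k|+|S_k|\le C2^{-k}\|f\|_\infty,\qquad|\nabla^2_{t,x}Z_k|+|\nabla_{t,x}S_k|\le C(k+a_*\|f\|_\infty),
\end{equation}
with $C=C(N)$. Let $Z=\sum_{k\ge1} Z_k$, $S=\sum_{k\ge1} S_k$ and $V(t)=|\Omega|^{-1}\int_0^t\int_\Omega f$. Then
\[
\partial_t(\partial_tZ+V)+\dv S=f .
\]
The functions $\nabla_{t,x}Z$, $S$, $V$ vanish at $t=0$ and depend continuously on $f$ in the uniform norms. By \eqref{r4}, they are bounded in every $C^\gamma(Q)$, $\gamma<1$, when $f$ ranges over a bounded set.

\subsection{Proof of Theorem \ref{T1}: existence}
For $B\ge1$ let
\[
\Theta(t)=B\exp(B(T+t)),\qquad\mathcal C=\{G\in C(Q;\R^N):\ |G|\le B\Theta\}.
\]
Given $G\in\mathcal C$, decompose $f=G-f^0$ as above and define
\[
\bar\vr=\vr_0-\dv(Z^0+Z),\qquad\bar\vr\bar u=\partial_t(Z^0+Z)+V,\qquad\bar R=S_0+S-\bar\vr\bar u\otimes\bar u-p(\bar\vr)\Id .
\]
Choose $a_*$ so large that $\bar\vr\in I_0$ and $|\partial_tZ|\le1$ for all $G\in\mathcal C$. We obtain a subsolution with initial values $(\vr_0,u_0,0)$ for which the right-hand side of \eqref{r1} equals $G$.

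We have $\|G\|_\infty\le\Theta(0)^2$ and $\int_0^t\|G(s)\|_\infty\,ds\le\Theta(t)$. Consequently $|\bar u|\le C_1\Theta$ and $|\bar R|\le C_1\Theta^2$, with $C_1\ge1$ independent of $B$. Apply Proposition \ref{P1} to this family, with $\Lambda=2C_1\Theta^2/\ep_0$. By \eqref{r2} and \eqref{m1},
\[
|F[\vr,u]|\le C\big(1+\|u(t)\|_\infty\big)\le C_2\Theta,
\]
where $C_2$ is independent of $B$. For $B\ge C_2$, the map $G\mapsto F[\vr,u]$ therefore sends $\mathcal C$ into itself. It is continuous, and its range is relatively compact by the H\"older bounds. Schauder's theorem gives a fixed point, and the corresponding pair $(\vr,u)$ is a weak solution.

Finally, \eqref{r2} and $\int_\Omega\varphi_0=0$ show that $\int_\Omega\vr u(T)\cdot\varphi_0$ differs from $3nT^2\|\varphi_0\|_{L^2}^2$ by an amount bounded independently of $n$. Varying $n$ yields infinitely many solutions. The last assertion of the theorem is proved in Section \ref{dens}.

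\section{The iteration scheme}\label{it}

We turn to Proposition \ref{P1}. In case (A) we shall obtain $\vr=\bar\vr$, so the pressure cancels in \eqref{r1}. \emph{We therefore take $p\equiv0$ in case {\rm(A)} throughout Sections \ref{it} and \ref{o}.} Put $\mathfrak p=0$ in cases (A), (B) and $\mathfrak p=1$ in cases (C), (D).

Constants $C$ may depend on $\mathcal S$, $\Lambda$ and the fixed exponents. They never depend on the element of $\mathcal S$, the stage $q$, or the first frequency $\lambda_1$, which is chosen last.

\subsection{Gevrey bounds}
To avoid a loss of derivatives, we estimate derivatives of all orders at once. Given a finite family $X=(X_i)$ of vector fields and a function $A\ge0$, we write $f=O_X(A)$ if, pointwise,
\[
|X_{i_1}\cdots X_{i_k}f|\le C^{k+1}k!^2A\qquad\text{for all }k\ge0\text{ and all }i_1,\dots,i_k .
\]
A function is \emph{Gevrey} if it is $O_\partial(1)$, where $\partial$ is the family of coordinate derivatives. All cut-offs and mollifiers in Sections \ref{it} and \ref{o} are rescalings of fixed non-negative Gevrey functions.

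\begin{Lemma}\label{L1}\
\begin{itemize}
\item[(i)] If $f=O_X(A)$ and $f'=O_X(A')$, then $X_if=O_X(A)$ and $ff'=O_X(AA')$.
\item[(ii)] If $X_i\theta=O_X(1)$ for all $i$, and $|(\partial^kG)(\theta)|\le C^{k+1}k!^2A$ for all $k$, then $G(\theta)=O_X(A)$.
\item[(iii)] If $Y_i=\sum_ja_{ij}X_j$ with $a_{ij}=O_X(1)$, then $f=O_X(A)$ implies $f=O_Y(A)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (i) follows from $(k+1)^2\le4^k$ and Leibniz' rule.

In (ii), a derivative of order $k$ is a sum over the partitions of $\{1,\dots,k\}$. A partition into blocks of sizes $k_1,\dots,k_n$ contributes at most
\[
C^{k+1}A\,n!^2\prod(k_i-1)!^2\le C^{k+1}A\,k!\,n!\prod k_i!\,.
\]
The sum of $n!\prod k_i!$ over all partitions is $2^{k-1}k!$.

In (iii), consider the terms in which $k_0$ derivatives fall on $f$ and $k_1,\dots,k_k$ fall on the $k$ coefficients, where $\sum k_i=k$. There are at most $C^kk!/\prod k_i!$ such terms, each bounded by $C^{k+1}A\prod k_i!^2$. Since $\prod k_i!\le k!$ and there are at most $4^k$ choices of $(k_i)$, the claim follows.
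\end{proof}

These rules hold at each point separately. In particular, $f=O_X(A)$ and $f\ge A/C>0$ imply $f^{1/2}=O_X(A^{1/2})$ and $f^{-1}=O_X(A^{-1})$.

\subsection{Parameters}
Fix $b\in(1,3/2]$ and $\alpha$ with $b\beta<\alpha<1/(3b)$. In case (D) we take $b=3/2$ and $\alpha=1/6$. For a small $\ep>0$ put $\gamma=1-\ep$ and, for $q\ge1$,
\begin{gather*}
\lambda_{q+1}=\lambda_q^b,\qquad\Gamma_q=\lambda_{q+1}/\lambda_q,\qquad g_q=\lambda_q^\ep,\qquad\ell_q=\lambda_q^{-2/3},\qquad\zeta_q=g_q^3\Gamma_q^{-2/3},\\
\delta_q=\Lambda(T)(\lambda_1/\lambda_q)^{2\alpha},\qquad U_q=\Gamma_q^{1/3}\delta_q^{1/2},\qquad
h_q=\begin{cases}\Gamma_q^{-1/3}&\text{in case (B)},\\ \Gamma_q^{-1/3}\delta_q^{1/2}&\text{otherwise}.\end{cases}
\end{gather*}
Let $\nu_q$ be the least multiple of $\pi$ with $\nu_q\ge\lambda_{q+1}/g_q$. Set $\Lambda_1=\Lambda(t)$ and $\Lambda_q=\delta_q$ for $q\ge2$, so that $\Lambda_q\le\delta_q\le C\Lambda_q$. We usually omit the index $q$ and write $+$ for $q+1$.

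We have $\delta_+=\Gamma^{-2\alpha}\delta$, $\delta\ge\lambda^{-2\alpha}$ and $h_+\ge\max\{\Gamma^{-1/2}h,\lambda^{-7/12}\}$. Thus we can fix $\ep<1/10$ so small that
\begin{equation}\label{p1}
\begin{gathered}
g^3\le\Gamma^{1/3},\qquad g\zeta\delta\le\delta_+,\qquad\zeta h\le h_+,\qquad g\ell^\gamma\le\min\{\delta_+,h_+\},\\
\zeta U\le\delta^{1/2}\le U_+,\qquad g\le\lambda\ell\min\{1,\delta^{1/2}\}.
\end{gathered}
\end{equation}
Note also that $\mathfrak ph^2\le\zeta\delta$ and $\Gamma^{-2/3}\le\zeta\le1/g$.

Let $p_q$ be the mollification of $p$ at scale $h$ with an even kernel. On $I$ we have $|p-p_q|\le C\mathfrak ph^2$ and, for all $k\ge0$,
\begin{equation}\label{p2}
|\partial^kp_q'|+|\partial^kp_q''|\le C^{k+1}k!^2\,\mathfrak p\,h^{-k},\qquad|\partial^k(p_q-p_{q+1})|\le C^{k+1}k!^2\,\mathfrak p\,h^2h_+^{-k}.
\end{equation}
For large $\lambda_1$, the speed $U$ is never close to the speed of sound:
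\begin{equation}\label{p3}
|U^2-p_q'|\ge(U^2+\mathfrak p)/C\qquad\text{on }I.
\end{equation}
This is trivial if $\mathfrak p=0$. Otherwise, use $U_+=\Gamma^{(b-1)/3-\alpha}U$. In case (D), $U_q=U_1\to\infty$ as $\lambda_1\to\infty$. In case (C), the bound $\beta\ge3/10$ gives $\alpha>3/10$ and $b^2<10/9$. Hence $U_1,U_2\to\infty$, whereas for $q\ge3$
\[
U_q\le U_3=\delta_1^{1/2}\,\Gamma_1^{b^2/3-\alpha(1+b)}\to0 .
\]
Since $p'\ne0$ on $I$, \eqref{p3} follows.

\subsection{The inductive step}
A \emph{state} is a triple $\T=(\vr,m,S)$ on $Q$ with $\vr>0$ and $S$ symmetric. Put $\Div\T=(\partial_t\vr+\dv m,\ \partial_tm+\dv S)$. At stage $q$ we associate with a smooth state the quantities
\begin{gather*}
u=m/\vr,\qquad R=S-\vr u\otimes u-p_q(\vr)\Id,\qquad D_t=\partial_t+u\cdot\nabla,\\
X=\big((\lambda U)^{-1}D_t,\ \lambda^{-1}\nabla\big),\qquad X^{\rm f}=\big((\nu\delta^{1/2})^{-1}D_t,\ \nu^{-1}\nabla\big).
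\end{gather*}
We abbreviate $O_{\rm c}=O_{X/g^2}$ (coarse) and $O_{\rm f}=O_{X^{\rm f}}$ (fine). Each field of $X^{\rm f}$ is a field of $X/g^2$ multiplied by a number not exceeding $\zeta$. Thus $O_X(A)\subset O_{\rm c}(A)\subset O_{\rm f}(A)$, and $f=O_{\rm c}(A)$ implies $X^{\rm f}f=O_{\rm f}(\zeta A)$.

The inductive hypothesis is that, for every product $X^k$ of $k\ge1$ fields of $X$,
\begin{equation}\label{H}
\begin{gathered}
\vr\in I,\qquad|u-\bar u|\le C_*\Lambda^{1/2},\qquad|R|\le\ep_0\Lambda_q,\\
|X^k\vr|\le k!^2h,\qquad|X^ku|\le k!^2U,\qquad|X^kR|\le k!^2\Lambda_q .
\end{gathered}
\end{equation}
It gives $u=O_X(1+U)$, $X^{\rm f}u=O_{\rm f}(\delta^{1/2})$ and $u=O_{\rm f}(1)$. By the last inequality in \eqref{p1}, Lemma \ref{L1}(ii) applies to $\theta=(t,x)/\ell$ with the family $X$, and to $\theta=(t,x)/\ell_+$ with the family $X^{\rm f}$. Writing $\partial=(\partial_t,\nabla)$, we get
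\begin{equation}\label{inc}
O_{\ell\partial}(A)\subset O_X(A),\qquad O_{\ell_+\partial}(A)\subset O_{\rm f}(A).
\end{equation}

\begin{Lemma}[Oscillatory lemma]\label{L2}
For suitable $\ep_0(N)$, $C_*(N,I)$ and large $\lambda_1$, the following holds. Let a smooth state $\T$ satisfy \eqref{H}. Assume that \eqref{i1} holds for $t\ge\ell$ and that $R=O_X(\delta_+/g)$ for $t\le4\ell$. Then there is a smooth state $\T'$, equal to $\T$ for $t\le\ell$, such that
\[
\Div\T'=\Div\T+(0,r),\qquad\int_\Omega r\,dx=0,\qquad\|r\|_{C^1(Q)}\le\lambda^{-1}.
\]
With $R'$ defined by means of $p_q$, we have
\begin{gather*}
\vr'-\vr=O_{\rm c}(h),\qquad u'-u=O_{\rm f}(\delta^{1/2}),\qquad R'=O_{\rm f}(\delta_+/g),\\
|u'-u|\le\tfrac12C_*\Lambda_q^{1/2},\qquad\Big|\int_\Omega(m'-m)\cdot\varphi\,dx\Big|\le C\Gamma^{-1/3}\|\varphi\|_{C^1}.
\end{gather*}
In case {\rm(A)}, $\vr'=\vr$. The map $\T\mapsto\T'$ is continuous in $C^\infty(Q)$.
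\end{Lemma}

\subsection{Proof of Proposition \ref{P1}}
Extend
\[
\bar\T=\big(\bar\vr,\ \bar\vr\bar u,\ \bar\vr\bar u\otimes\bar u+p(\bar\vr)\Id+\bar R\big)
\]
to $t<0$ by its initial value. Let $J_q$ be a space-time mollifier at scale $\ell_q$ that uses only the times in $[t-\ell_q,t]$. Put $\T_1=J_1\bar\T$ and $\mathbb P_1=0$. Given $\T_q$, take $\T_q'$ and $r_q$ from Lemma \ref{L2} and set
\[
\mathbb P_{q+1}=\mathbb P_q+(0,0,\mathcal Rr_q),\qquad
\mathbb D_q=J_{q+1}(\bar\T-\mathbb P_{q+1})-J_q(\bar\T-\mathbb P_q),\qquad\T_{q+1}=\T_q'+\mathbb D_q .
\]
The $\mathbb P_q$, extended by zero to $t<0$, are bounded in $C^1$. By induction,
\begin{equation}\label{inv}
\Div\T_q=\Div\big(J_q\bar\T+\mathbb P_q-J_q\mathbb P_q\big),\qquad\T_q=J_q\bar\T\quad\text{for }t\le4\ell_q,
\end{equation}
where we use $4\ell_+\le\ell$. In particular, $\T_q$ satisfies \eqref{i1} for $t\ge\ell_q$. We check the other hypotheses of the lemma.

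\medskip
{\bf Step 1.} For the state $J_q\bar\T$, the $C^\gamma$ bound and \eqref{p1}, \eqref{p2} give
\begin{equation}\label{mol}
\ell\partial(\vr,u,R)=O_{\ell\partial}(\ell^\gamma),\qquad|R-\bar R|\le C(\ell^\gamma+\mathfrak ph^2)\le C\delta_+/g .
\end{equation}
For $q=1$, the fields $gX$ are combinations of the fields $\ell\partial$ with coefficients $O_{\ell\partial}(1)$. Lemma \ref{L1}(iii) yields $|X^k(\vr,u,R)|\le(C/g)^kk!^2\ell^\gamma$ for $k\ge1$. Hence \eqref{H} holds for $q=1$ if $\lambda_1$ is large.

Since $\bar R(0,\cdot)=0$, we have $|\bar R|\le C\ell^\gamma$ for $t\le4\ell$. So whenever $\T_q$ satisfies \eqref{H}, relations \eqref{inc}--\eqref{mol} give $R_q=O_X(\delta_+/g)$ for $t\le4\ell$.

\medskip
{\bf Step 2.} Assume \eqref{H} up to stage $q$. We have
\[
\mathbb D_q=(J_{q+1}-J_q)(\bar\T-\mathbb P_q)-J_{q+1}(0,0,\mathcal Rr_q)=O_{\ell_+\partial}(\ell^\gamma),
\]
and therefore $\mathbb D_q=O_{\rm f}(\ell^\gamma)$. Lemma \ref{L2} and \eqref{p1} imply
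\begin{equation}\label{incr}
\vr_+-\vr=O_{\rm f}(h),\qquad u_+-u=O_{\rm f}(\delta^{1/2}).
\end{equation}
The sums $\sum_{q\ge1}(h_q+\ell_q^\gamma)$ and $\sum_{q\ge2}\delta_q^{1/2}$ tend to zero as $\lambda_1\to\infty$. Together with $|u_1'-u_1|\le\frac12C_*\Lambda^{1/2}$, this gives the first two conditions in \eqref{H} at stage $q+1$. Next,
\[
X^{\rm f}\vr_+=O_{\rm f}(\zeta h+\ell^\gamma)=O_{\rm f}(h_+),\qquad X^{\rm f}u_+=O_{\rm f}(\delta^{1/2})=O_{\rm f}(U_+).
\]
By \eqref{p2}, it follows that $p_q(\vr')-p_{q+1}(\vr_+)=O_{\rm f}(\ell^\gamma+\mathfrak ph^2)$. Hence
\[
R_+=R'+O_{\rm f}(\ell^\gamma+\mathfrak ph^2)=O_{\rm f}(\delta_+/g).
\]
Let $X_+$ be the family $X$ of the new state at stage $q+1$, and put $Y=gX_+$. Since $g\nu\le2\lambda_+$ and $\delta^{1/2}\le U_+$, \eqref{incr} shows that the fields $Y$ are combinations of the fields $X^{\rm f}$ with coefficients $O_{\rm f}(1)$. By Lemma \ref{L1}(iii),
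\[
Y\vr_+=O_Y(h_+),\qquad Yu_+=O_Y(U_+),\qquad R_+=O_Y(\delta_+/g).
\]
Passing from $Y$ to $X_+$ gains a factor $1/g$ for each derivative. For large $\lambda_1$ these factors absorb all constants, and \eqref{H} holds at stage $q+1$.

\medskip
{\bf Step 3.} By \eqref{incr} and interpolation,
\[
\|u_+-u\|_{C^\beta(Q)}\le C\delta^{1/2}\lambda^{b\beta},\qquad\|\vr_+-\vr\|_{C^{\beta'}(Q)}\le Ch\lambda^{b\beta'} .
\]
These bounds are summable in $q$ if $\beta'<(b-1)/(3b)$ in case (B) and $\beta'=\beta$ otherwise. Let $(\vr,u)$ be the limit. Since $R_q\to0$ and $\mathbb P_q-J_q\mathbb P_q\to0$ uniformly, \eqref{inv} gives \eqref{i1}, \eqref{r1} and the initial values. The last bound in \eqref{r2} follows from $\sum_q(\Gamma_q^{-1/3}+\ell_q^\gamma)\to0$ as $\lambda_1\to\infty$. In case (A), $\vr_q=J_q\bar\vr$, so $\vr=\bar\vr$.

The parameters are the same for all elements of $\mathcal S$. Each $\T_q$ thus depends continuously on $\bar\T\in C(Q)$, and the convergence is uniform on $\mathcal S$. This proves the continuity of the map. \qed

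\section{Proof of the oscillatory lemma}\label{o}

Put
\[
\omega=\lambda U,\qquad\tau=(g\omega)^{-1},\qquad\kappa=g^2\lambda,\qquad\mu=\kappa U,\qquad e=e_N,
\]
and fix an integer $L\ge20/\ep$, so that $g^{-L}\le\lambda^{-20}$. The coarse fields are $\mu^{-1}D_t$ and $\kappa^{-1}\nabla$. By \eqref{H}, $\nabla u=O_X(\omega)$ and $D_tu=O_X(\omega U)$. We shall often use that $\delta/U^2=\Gamma^{-2/3}\le\zeta$.

Some functions will depend on an extra variable $\vt=(\vt_0,\vt_1)\in(\R/2\pi\Z)^2$. We denote the mean in $\vt$ by $\av{\cdot}$, and we write $O_{\rm s}$ (slow) for the class of the family $(X/g,\nabla_\vt)$.

\medskip
{\bf Step 1. Phases.} For $j\in\Z$ and $|t/\tau-j|\le4$, define the $\R^N$-valued function
\[
\phi_j=x+\sum_{k=1}^L\frac{(j\tau-t)^k}{k!}D_t^{k-1}u .
\]
The sum for $D_t\phi_j$ telescopes to $(j\tau-t)^LD_t^Lu/L!$. Hence
\begin{equation}\label{o1}
\nabla\phi_j=\Id+O_{\rm s}(1/g),\qquad D_t\phi_j=O_{\rm s}(Ug^{-L}).
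\end{equation}
With upper indices for components, put
\[
\Phi_j=\big(\phi^1_{2\lfloor j/2\rfloor},\ \phi^2_{2\lceil j/2\rceil},\ \phi_j^3,\dots,\phi_j^N\big),\qquad|t/\tau-j|\le3 .
\]
Then $\Phi_j$ also satisfies \eqref{o1}. Moreover, \emph{$\Phi_j$ and $\Phi_{j+1}$ have the same first component if $j$ is even, and the same second component if $j$ is odd.}

For $i=0,1$ choose $\kappa_i\in\pi\Z$ with $|\kappa_i-2^{i/2}\kappa|\le\pi$, and set
\[
\theta_i=\kappa_i(\phi_j^N+Ut)\qquad\text{for }|t/\tau-j|<1,\quad j\equiv i\pmod 2 .
\]
A \emph{profile} is a smooth function $f(t,x,\vt)$ that does not depend on $\vt_i$ when $\operatorname{dist}(t/\tau,i+2\Z)\ge3/4$. Its \emph{evaluation} $f(t,x,\theta_0,\theta_1)$ is smooth on $Q$, since $f$ does not depend on $\vt_i$ near the jumps of $\theta_i$. By Lemma \ref{L1}(iii), the evaluation of a profile $O_{\rm s}(A)$ is $O_{\rm c}(A)$. Here and below, the bounds $A$ depend only on $t$.

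In Steps 1--3, the operators $\nabla$, $\dv$, $D_t$ act on profiles as total derivatives; for instance, $\nabla f=\nabla_xf+\sum_i\partial_{\vt_i}f\,\nabla\theta_i$. They commute with evaluation and with $\av\cdot$, and the components of $\nabla$ commute with each other. Put $\D=\partial_{\vt_0}+\sqrt2\,\partial_{\vt_1}$. By \eqref{o1}, a scalar profile $f=O_{\rm s}(A)$ satisfies
\begin{equation}\label{o2}
\nabla f=\kappa\big(e\,\D f+O_{\rm s}(A/g)\big),\qquad D_tf=\mu\big(\D f+O_{\rm s}(A/g)\big).
\end{equation}
For $k\in\Z^2\setminus\{0\}$ we have $|k_0+\sqrt2k_1|\ge1/(3|k|)$. Thus $\D^{-1}$ is bounded from $C^4_\vt$ to $C^0_\vt$ on functions of zero mean. It commutes with the slow fields, so it preserves the class of profiles $O_{\rm s}(A)$ of zero mean.

\medskip
{\bf Step 2. Cut-offs.} Let $\Xi$ consist of the vectors $e_i$ and $e_i\pm e_k$, $i<k$. Fix $\chi$ supported in $[-3/4,3/4]$ with $\sum_j\chi^2(\cdot-j)=1$. Fix non-zero cut-offs $G_\xi$, $\xi\in\Xi$, with disjoint supports in $(-1/4,1/4)$. \emph{In case {\rm(A)}, replace $G_e$ by $\chi$.} Define the profiles
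\[
s=\frac t\tau+\sum_j\chi\Big(\frac t\tau-j\Big)\sin\vt_{j\bmod2},\qquad
G_{j\xi}=\frac{G_\xi(s-j)}{\av{\sum_iG_\xi^2(s-i)}^{1/2}},\qquad d_\xi=\sum_jG_{j\xi}^2 .
\]
For each $t$, the range of $s$ is an interval of length at least $2$. The denominator is therefore a positive periodic Gevrey function of $t/\tau$. It follows that $G_{j\xi}=O_{\rm s}(1)$, $\av{d_\xi}=1$ and $0\le d_\xi\le C_N$, with $C_N\ge1$ depending only on $N$. Also, $G_{j\xi}=0$ for $|t/\tau-j|\ge5/2$, so all sums over $j$ have bounded overlap. In case (A), $d_e\equiv1$. We set $\ep_0=1/(12NC_N)$ and
\begin{equation}\label{o3}
\xi_j=(\nabla\Phi_j)^{-1}\xi,\qquad M_\xi=\sum_jG_{j\xi}^2\,\xi_j\otimes\xi_j=d_\xi\,\xi\otimes\xi+O_{\rm s}(1/g).
\end{equation}

\medskip
{\bf Step 3. The linearized problem.} Let $c=p_q'(\vr)$. By \eqref{p2} and \eqref{p3}, $c=O_X(\mathfrak p)$ and $(U^2-c)^{-1}=O_X((U^2+\mathfrak p)^{-1})$. For a vector field or vector profile $Z$, put
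\begin{equation}\label{o4}
\begin{gathered}
\sigma=-\dv Z,\qquad n=D_tZ+Z\dv u-Z\cdot\nabla u,\\
\mathcal LZ=D_tn+n\dv u+n\cdot\nabla u+\sigma D_tu+\nabla(c\sigma).
\end{gathered}
\end{equation}
We first construct an approximate inverse. Let $B=\sum_\xi a_\xi^*\,\xi\otimes\xi$, where the $a^*_\xi=O_{\rm s}(A)$ do not depend on $\vt$. Let $f=O_{\rm s}(A)$ be a vector profile with $\av f=0$. Write
\[
\D^{-1}f-\sum_\xi a_\xi^*(d_\xi-1)(\xi\cdot e)\xi=f^\perp+f^\parallel e,\qquad f^\perp\cdot e=0 .
\]
Both terms on the right have zero mean. Define
\[
Y^\perp=\frac{\D^{-2}(f^\perp\otimes e-e\otimes f^\perp)}{\kappa^2U^2},\qquad Y^\parallel=\frac{\D^{-2}f^\parallel}{\kappa^2(U^2-c)}\,e\otimes e .
\]
By antisymmetry, $\dv\dv Y^\perp=0$, so $\mathcal L\dv Y^\perp$ contains no pressure term. From \eqref{o2} we obtain
\[
\mathcal L\dv Y^\perp=\kappa\D f^\perp+O_{\rm s}(\kappa A/g),\qquad
\mathcal L\dv Y^\parallel=\kappa\D f^\parallel e+O_{\rm s}(\kappa A/g).
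\]
Indeed, the principal parts are $\kappa^3U^2\D^3Y^\perp e$ and $\kappa^3(U^2-c)\D^3Y^\parallel e$. We now choose as follows.
\begin{itemize}
\item If $N=2$, take $Y=Y^\perp+Y^\parallel$ and $a_\xi=a_\xi^*$ for all $\xi$.
\item In case (A), take $Y=Y^\perp$, $a_e=a_e^*+f^\parallel$, and $a_\xi=a_\xi^*$ for $\xi\ne e$.
\end{itemize}
In case (A), $f^\parallel M_e=f^\parallel e\otimes e+O_{\rm s}(A/g)$ because $d_e\equiv1$. The divergence of this term replaces $\mathcal L\dv Y^\parallel$. In all cases, \eqref{o2} and \eqref{o3} show that $Z=\dv Y$ and $M=\sum_\xi a_\xi M_\xi$ satisfy
\begin{equation}\label{o5}
\av M=B+O_{\rm s}(A/g),\qquad\kappa^{-1}\big(\mathcal LZ+\dv(M-\av M)\big)=f+O_{\rm s}(A/g).
\end{equation}
The first error is symmetric and independent of $\vt$, and the second has zero mean. We may therefore repeat the construction with the negatives of these errors as data. To do so, we decompose a symmetric matrix $B$ by
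\begin{equation}\label{o6}
a^*_{e_i\pm e_k}=\pm B_{ik}/2,\qquad a^*_{e_i}=B_{ii}.
\end{equation}

Let $\varpi(t)=\big(1+\exp(\omega(3\ell-t))\big)^{-1}$ and $E=\varpi\Lambda_q$. Cauchy's estimates give $\varpi=O_X(\varpi)$ and $1-\varpi=O_X(1-\varpi)$. Since $\omega\ell\ge g$,
\begin{equation}\label{o7}
\varpi\le\exp(-g)\le\lambda^{-20}\quad\text{for }t\le2\ell,\qquad1-\varpi\le\lambda^{-20}\quad\text{for }t\ge4\ell .
\end{equation}
Start with $B=E\Id+\varpi R$, $f=0$ and $A=E$. In this first round only, add $\ep_0E$ to each $a^*_{e_i\pm e_k}$ in \eqref{o6} and subtract $2(N-1)\ep_0E$ from each $a^*_{e_i}$. This leaves $B$ unchanged. Since $|\varpi R|\le\ep_0E$,
\[
\tfrac12\ep_0E\le a^*_{e_i\pm e_k}\le\tfrac32\ep_0E,\qquad|a^*_{e_i}-E|\le2N\ep_0E .
\]
In case (A), only the directions $e_i\pm e$ contribute to $f^\parallel$, so $|f^\parallel|\le3NC_N\ep_0E=E/4$.

Perform $L$ rounds and add the results, keeping the notation $a_\xi$, $Y$, $Z$, $M$. The later rounds change $a_\xi$ by $O_{\rm s}(E/g)$. Hence, for large $\lambda_1$,
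\[
\tfrac14\ep_0E\le a_\xi\le2E,\qquad a_\xi^{1/2}=O_{\rm s}(E^{1/2}),
\]
and \eqref{o5} holds with errors $O_{\rm s}(Eg^{-L})$.

Let $\eta(t)$ be a cut-off at scale $\ell$ that equals $0$ for $t\le\ell$ and $1$ for $t\ge2\ell$. Multiply $Y$, $Z$ and $M$ by $\eta^2$. \emph{From now on, all profiles are replaced by their evaluations.} Since $\dv(E\Id)=0$, we obtain
\begin{equation}\label{o8}
r_1:=\mathcal LZ+\dv(M-\eta^2\varpi R)=O_{\rm c}(\lambda^{-10}).
\end{equation}
For $t\ge2\ell$ this follows from \eqref{o5}. For $t\le2\ell$ each term is small by \eqref{o7}. Moreover,
\begin{equation}\label{o9}
Z=O_{\rm c}\Big(\frac{\delta}{\kappa U^2}\Big),\qquad n=O_{\rm c}\Big(\frac\delta U\Big),\qquad\sigma=O_{\rm c}\Big(\frac\delta{U^2+\mathfrak p}\Big),
\end{equation}
and $\sigma=0$ in case (A). Thus $\sigma=O_{\rm c}(h)$ in every case.

\medskip
{\bf Step 4. Correction of the phases.} Put $\vr'=\vr+\sigma$, $v=n/\vr'$, $\tilde u=u+v$ and $\tilde D_t=D_t+v\cdot\nabla$. Then
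\begin{equation}\label{o10}
\vr'\tilde u-\vr u=\sigma u+n=\partial_tZ+\dv(Z\otimes u-u\otimes Z).
\end{equation}
Hence $\partial_t\sigma+\dv(\sigma u+n)=0$. This relation alone implies
\begin{equation}\label{o11}
\partial_t(\sigma u+n)+\dv(\sigma u\otimes u+n\otimes u+u\otimes n)=D_tn+n\dv u+n\cdot\nabla u+\sigma D_tu .
\end{equation}
Let $y=Z/\vr$ and $\tilde\Phi_j=\Phi_j-y\cdot\nabla\Phi_j$. Since \eqref{i1} holds on the support of $Z$, we have $D_ty-y\cdot\nabla u=n/\vr$. Therefore
\[
\tilde D_t\tilde\Phi_j=D_t\Phi_j-y\cdot\nabla D_t\Phi_j+\Big(\frac n{\vr'}-\frac n\vr\Big)\cdot\nabla\Phi_j-v\cdot\nabla(y\cdot\nabla\Phi_j).
\]
By \eqref{o1} and \eqref{o9},
\begin{equation}\label{o12}
\nabla\tilde\Phi_j-\nabla\Phi_j=O_{\rm c}(\delta/U^2),\qquad\tilde D_t\tilde\Phi_j=O_{\rm c}(\delta^2/U^3),\qquad D_t\tilde\Phi_j=O_{\rm c}(\delta/U).
\end{equation}
In particular, $\nabla\tilde\Phi_j=\Id+O_{\rm c}(1/g)$. For every Gevrey function $W$ on $(\R/2\pi\Z)^N$, the function $W(\nu\tilde\Phi_j)$ is periodic in $x$ and is $O_{\rm f}(1)$.

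\medskip
{\bf Step 5. The waves.} Let $\mathsf w$ be a $2\pi$-periodic Gevrey function supported in $[-1/4,1/4]+2\pi\Z$, with mean zero and mean square one. For $\xi\in\Xi$ choose $k_\xi\in\{e_1,e_2,e_1\pm e_2\}$ orthogonal to $\xi$, and put
\[
W_{j\xi}(z)=\mathsf w(k_\xi\cdot z-\pi).
\]
In case (A) and for $\xi=e$, use instead
\[
W_{je}(z)=\mathsf w(z_1-\iota_j)\,\mathsf w(z_2-\iota_j),\qquad\iota_j=j\bmod2\in\{0,1\}.
\]
Each $W_{j\xi}$ has mean zero and mean square one, and $\xi\cdot\nabla W_{j\xi}=0$. For the last function this requires $N\ge3$.

We claim that the product of any two distinct functions $G_{j\xi}W_{j\xi}(\nu\tilde\Phi_j)$ vanishes. The factors $G_{j\xi}$ ensure this, except for two kinds of pairs in case (A).
\begin{itemize}
\item Consider $(j,e)$ and $(j,\xi)$ with $\xi\ne e$. On the support of $W_{je}$ we have $k_\xi\cdot z\in[-1/2,5/2]+2\pi\Z$, so $W_{j\xi}=0$ there.
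\item Consider $(j,e)$ and $(j+1,e)$. The maps $\tilde\Phi_j$ and $\tilde\Phi_{j+1}$ still share one of their first two components, and $\mathsf w(\cdot)\,\mathsf w(\cdot-1)=0$.
\end{itemize}
This proves the claim. Now set
\[
b_{j\xi}=\eta\,(\vr'a_\xi)^{1/2}G_{j\xi},\qquad\tilde\xi_j=(\nabla\tilde\Phi_j)^{-1}\xi,\qquad V_{j\xi}=(\nabla\tilde\Phi_j)^{-1}(\nabla\Delta^{-1}W_{j\xi})(\nu\tilde\Phi_j),
\]
\[
\Psi=\nu^{-1}\sum_{j,\xi}b_{j\xi}\big(\tilde\xi_j\otimes V_{j\xi}-V_{j\xi}\otimes\tilde\xi_j\big),\qquad w=\dv\Psi,\qquad m'=\vr'\tilde u+w .
\]
Since $\dv w=0$, the first component of $\Div\T$ is unchanged. We have $b_{j\xi}=O_{\rm c}(\delta^{1/2})$ and $\kappa/\nu\le\zeta$. Separating the derivatives that fall on $\nu\tilde\Phi_j$, we find
\[
w=w_0+O_{\rm f}(\zeta\delta^{1/2}),\qquad w_0=\sum_{j,\xi}b_{j\xi}\,\tilde\xi_j\,W_{j\xi}(\nu\tilde\Phi_j)=O_{\rm f}(\delta^{1/2}).
\]
Thus $u'-u=v+w/\vr'=O_{\rm f}(\delta^{1/2})$. Since $a_\xi\le2\Lambda_q$, we also have $|w_0/\vr'|\le C(N,I)\Lambda_q^{1/2}$. The other terms of $u'-u$ are at most $C\Gamma^{-1/3}\Lambda_q^{1/2}$. This determines $C_*$. The bound for $\int(m'-m)\cdot\varphi$ follows from $m'-m=\sigma u+n+\dv\Psi$.

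Put $M_{j\xi}=b_{j\xi}^2\,\tilde\xi_j\otimes\tilde\xi_j/\vr'$. By \eqref{o12}, $\sum M_{j\xi}=M+O_{\rm c}(\zeta\delta)$. As the cross terms in $w_0\otimes w_0$ vanish,
\begin{equation}\label{o13}
\frac{w\otimes w}{\vr'}=M+\sum_{j,\xi}M_{j\xi}\,(W_{j\xi}^2-1)(\nu\tilde\Phi_j)+Q_1,\qquad Q_1=O_{\rm f}(\zeta\delta).
\end{equation}

\medskip
{\bf Step 6. The new stress.} Use \eqref{o11} as it stands, and once more with $(\sigma,n,u)$ replaced by $(0,w,\tilde u)$. Together with \eqref{o8} and \eqref{o13}, this gives
\begin{multline}\label{o14}
\partial_t(m'-m)+\dv\Big(\frac{m'\otimes m'}{\vr'}-\frac{m\otimes m}\vr+\big(p_q(\vr')-p_q(\vr)\big)\Id\Big)\\
=\dv\big(\eta^2\varpi R+Q_1+Q_2\big)+r_1+\mathcal O,
\end{multline}
where
\begin{align*}
Q_2&=n\otimes n/\vr'+\big(p_q(\vr')-p_q(\vr)-c\sigma\big)\Id,\\
\mathcal O&=\tilde D_tw+w\dv\tilde u+w\cdot\nabla\tilde u+\sum_{j,\xi}(W_{j\xi}^2-1)(\nu\tilde\Phi_j)\dv M_{j\xi}.
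\end{align*}
In the last sum we have used $\xi\cdot\nabla W_{j\xi}=0$. By \eqref{o9}, \eqref{p2} and Taylor's formula, $Q_2=O_{\rm c}(\delta^2/U^2+\mathfrak ph^2)=O_{\rm c}(\zeta\delta)$.

For each $j$, the part of $\mathcal O$ with index $j$ is a sum of boundedly many terms $aW(\nu\tilde\Phi_j)$. Here $W$ is a fixed scalar Gevrey function of zero mean and $a$ is a vector. Since $\nabla\tilde u=O_{\rm c}(\mu)$ and $\kappa v=O_{\rm c}(\mu)$, \eqref{o12} yields
\[
a=O_{\rm c}\big(\mu\delta^{1/2}+\nu\delta^{5/2}U^{-3}+\kappa\delta\big)=O_{\rm c}(\nu\zeta\delta).
\]
For such a term let $V=(\nabla\Delta^{-1}W)(\nu\tilde\Phi_j)$, and consider the symmetric matrix
\[
\nu^{-1}\big(a\otimes V+V\otimes a-(a\cdot V)\Id\big).
\]
Its divergence equals $aW(\nu\tilde\Phi_j)$ plus boundedly many terms of the same type. The bounds for their amplitudes are smaller by a factor $1/g$, because $\nabla\tilde\Phi_j-\Id=O_{\rm c}(1/g)$ and $\kappa/\nu\le1/g$. After $L$ repetitions we obtain
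\[
\mathcal O=\dv Q_3+r_2,\qquad Q_3=Q_3^t=O_{\rm f}(\zeta\delta),\qquad r_2=O_{\rm f}(\lambda^{-10}).
\]
Define
\[
R'=(1-\eta^2\varpi)R-Q_1-Q_2-Q_3,\qquad S'=\frac{m'\otimes m'}{\vr'}+p_q(\vr')\Id+R',\qquad r=r_1+r_2 .
\]
Then \eqref{o14} gives $\Div\T'=\Div\T+(0,r)$, and $\T'=\T$ for $t\le\ell$. The term $(1-\eta^2\varpi)R$ is $O_X(\delta_+/g)$, by hypothesis for $t\le4\ell$ and by \eqref{o7} for $t\ge4\ell$. Hence $R'=O_{\rm f}(\delta_+/g)$ by \eqref{p1}.

Next, $\|r\|_{C^1}\le C\nu\lambda^{-10}\le\lambda^{-1}$. Since $Z=\dv Y$, \eqref{o10} shows that $m'-m$ is a spatial divergence, so $r$ has zero mean. Finally, $\T'$ is obtained from $\T$ by a fixed finite sequence of operations, each continuous in $C^\infty$. \qed

\section{Regularity of the density and rigidity}\label{s}

Both remaining proofs use the commutator argument of Constantin, E and Titi \cite{CET}, here with density-weighted averages. For the compressible energy equality, see \cite{FGSW}. Its use to show sharpness for a state at rest appears in \cite{MQ}.

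Let $(\vr,u)$ be a weak solution with $u\in C^\beta(Q)$, and let $F=F[\vr,u]$. Denote spatial mollification at scale $r$ by $(\cdot)_r$, and put
\[
u^r=(\vr u)_r/\vr_r,\qquad\Sigma=(\vr u\otimes u)_r-\vr_ru^r\otimes u^r .
\]
The value $u^r(t,x)$ is an average of $u$ over a ball of radius $r$. For $\mathfrak h\in C^2(\R^N)$, Taylor expansion around this value gives
\begin{equation}\label{s1}
|u^r-u|+r|\nabla u^r|\le Cr^\beta,\qquad|\Sigma|+|(\vr\mathfrak h(u))_r-\vr_r\mathfrak h(u^r)|\le Cr^{2\beta}.
\end{equation}
No modulus of continuity of $\vr$ is needed here. Write $\mathfrak h'$ for the gradient of $\mathfrak h$. The mollified equations imply
\begin{equation}\label{s2}
\partial_t\big(\vr_r\mathfrak h(u^r)\big)+\dv\big(\vr_r\mathfrak h(u^r)u^r+\Sigma\mathfrak h'(u^r)\big)=\mathfrak h'(u^r)\cdot\big(F_r-\nabla p(\vr)_r\big)+\Sigma:\nabla\big(\mathfrak h'(u^r)\big).
\end{equation}
The last term is bounded by $Cr^{3\beta-1}$.

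\subsection{Proof of Theorem \ref{T1}: the density}\label{dens}
Let $N\ge3$, assume \eqref{m2}, and let the data be $C^2$. Consider a solution from Section \ref{r}. It has $\beta\ge3/10$ and $\vr=\bar\vr\in C^{3/5}(Q)$. We claim that the blocks of $f=F-f^0$ satisfy
\begin{equation}\label{s3}
\|f_k(t)-f_k(s)\|_\infty\le C\big(2^k|t-s|+|t-s|^{3/5}\big),\qquad s,t\le T .
\end{equation}
By \eqref{r3}, $f^0\in C^1$ and $f(0)=0$. It is thus enough to treat $F$ on $[0,T]$.

The equations and \eqref{m2} show that $\nabla K*\vr$, $\psi*\vr$ and $\psi*(\vr u)$ are Lipschitz on $Q$. The time derivative of each non-local term of $F$ is therefore a bounded function plus the divergence of a bounded function. These terms contribute at most $C2^k|t-s|$.

Each component of the remaining term has the form $\vr\mathfrak h(u)$ with $\mathfrak h\in C^2$. By \eqref{s1}, replacing it by $\vr_r\mathfrak h(u^r)$ changes its $k$-th block by at most $C(2^kr+r^{2\beta})$. By \eqref{s2}, the time derivative of the new block is at most $C(2^k+r^{-2/5}+r^{3\beta-1})$. Taking $r=|t-s|$ proves \eqref{s3}.

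In the notation of Section \ref{dec}, \eqref{s3} gives
\[
|\partial_tf_{k,a_k'}|\le C\big(2^k+(a_k')^{2/5}\big)\le C2^k,\qquad|f_k-f_{k,a_k'}|\le C\big(2^k/a_k'+(a_k')^{-3/5}\big)\le C2^{-3k/2}.
\]
Hence $\theta_k=1$ for all large $k$. For these $k$,
\[
|\nabla_{t,x}^2\dv Z_k|\le C\big(2^k2^{-3k/2}+2^{2k}/a_k'+2^{3k}/(a_k')^2\big)\le C2^{-k/2}.
\]
Each $\dv Z_k$ is $C^2$, because $f$ is continuous. Therefore $\vr=\vr_0-\dv Z^0-\sum_k\dv Z_k\in C^2(Q)$. \qed

\subsection{Proof of Theorem \ref{T2}}
(i) Let $p\equiv0$ and $\beta>1/3$. Letting $r\to0$ in \eqref{s2} gives
\[
\partial_t(\vr\mathfrak h(u))+\dv(\vr\mathfrak h(u)u)=\mathfrak h'(u)\cdot F\qquad\text{for all }\mathfrak h\in C^2 .
\]
This means that the measure $\vr\,\delta_{v=u}$ on $\Omega\times\R^N$ solves the continuity equation with the vector field
\[
\big(v,\ (1-H(|v|^2))v-\nabla K*\vr+\psi*(\vr u)-v\,\psi*\vr\big).
\]
This field is continuous, $C^1$ in $(x,v)$ and of linear growth, so its flow transports the measure. Let $(x_a(t),v_a(t))$ be the trajectory starting at $(a,u_0(a))$. Then $\dot x_a=v_a$ and
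\[
\dot v_a=(1-H(|v_a|^2))v_a+\int_\Omega\big[\psi(x_a-x_{a'})(v_{a'}-v_a)-\nabla K(x_a-x_{a'})\big]\vr_0(a')\,da' .
\]
This is a closed ordinary differential equation for $a\mapsto(x_a-a,v_a)$ in $C(\Omega;\R^{2N})$, with a locally Lipschitz right-hand side. Its solution is unique and determines $(\vr,u)$.

If $K=\psi=0$ and $H\equiv1$, we obtain $u(t,a+tu_0(a))=u_0(a)$ for all $a$. For $t>1/\pi$, the equation $a_1=t\sin(\pi a_1)$ has the root $0$ and a root in $(0,1)$. The field $u_0=-\sin(\pi x_1)e_1$ takes different values at these roots, so no solution exists.

\smallskip
(ii) Let $P(\vr)=\vr\int_1^\vr p(z)z^{-2}\,dz$ and $\mathcal E(t)=\frac12\int_\Omega\vr|u|^2\,dx$. Integrate \eqref{s2} with $\mathfrak h(v)=|v|^2/2$, and add the identity
\[
\frac d{dt}\int_\Omega P(\vr_r)\,dx=-\int_\Omega p(\vr_r)\dv u^r\,dx .
\]
Since $\vr\in C^\beta$, we have $|p(\vr)_r-p(\vr_r)|\le Cr^{2\beta}$. Letting $r\to0$ gives
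\[
\mathcal E(t)+\int_\Omega\big(P(\vr(t))-P(\vr_0)\big)\,dx=\int_0^t\int_\Omega F\cdot u\,dx\,ds .
\]
The function $P$ is convex, $\vr_0$ is constant and mass is conserved. By Jensen's inequality, the second term on the left is non-negative. Next, $\nabla K*\vr_0=0$, so \eqref{i1} yields $\|\nabla K*\vr(t)\|_\infty\le C\int_0^t\mathcal E^{1/2}\,ds$. Finally,
\[
\int_\Omega F\cdot u\,dx\le C\big(\mathcal E+\|\nabla K*\vr\|_\infty^2\big).
\]
Thus $\mathcal E(t)\le C\int_0^t\mathcal E\,ds$. By Gronwall's lemma $u=0$, and then $\vr=\vr_0$. \qed

\end{document}
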